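\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,tikz,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CS}{\mathcal S}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\dyck}[1]{\mathrm{Dyck}^{#1}}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\exc}{\mathbbm e}

\title[Fixed points and Brownian excursion: a short proof]{Fixed points of pattern-avoiding permutations and Brownian excursion: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
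Hoffman, Rizzolo and Slivken showed that the fixed points of random 231-avoiding and 123-avoiding permutations have scaling limits governed by Brownian excursion. We give a short proof of their theorem. For the pattern 231, the fixed point indicators become nonpositively correlated once they are centered by their conditional probabilities along a Dyck path. For the pattern 123, a bijection shows that one fixed point is accompanied by a second exactly when a walk with steps $0,1,2$ jumps over a given level. The only fact about permutations that we quote is their enumeration by the Catalan numbers.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number and location of the fixed points of a large random permutation that avoids a pattern of length three. The shape of such permutations was investigated by Miner and Pak \cite{mp}, and it was tied to Brownian excursion by Janson \cite{janson} and by Hoffman, Rizzolo and Slivken \cite{part1}. Fixed points are too fine a feature to be read off from the shape. Even so, Hoffman, Rizzolo and Slivken \cite{part2} proved that Brownian excursion describes them as well. Our purpose is to give a short and elementary proof of that result.

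A permutation of $[n]=\{1,\dots,n\}$ \emph{avoids} a pattern $\pi$ if none of its subsequences is in the same relative order as $\pi$. We write $\CS_n(\pi)$ for the set of these permutations. When $\pi$ has length three, its size is the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}\sim 4^n/\sqrt{\pi n^3}$; see \cite{ss}. Spaces of finite measures carry the weak topology, and $\Rightarrow$ denotes convergence in distribution.

\begin{theorem}[{\cite[Theorem 1.1]{part2}}]\label{main}
Choose $\sigma_n$ uniformly from $\CS_n(\mathbf{231})$ and $\rho_n$ uniformly from $\CS_n(\mathbf{123})$, and let $(\exc_t)_{0\le t\le1}$ be a standard Brownian excursion.
\begin{enumerate}[(a)]
\item As random finite measures on $[0,1]$,
\[
\frac1{n^{1/4}}\sum_{i=1}^n\ind_{\{\sigma_n(i)=i\}}\,\delta_{i/n}\ \Rightarrow\ \frac{1}{2^{7/4}\pi^{1/2}}\,\exc_t^{-3/2}\,dt .
\]
\item As random finite measures on $\R$,
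\[
\sum_{i=1}^n\ind_{\{\rho_n(i)=i\}}\,\delta_{(i-n/2)/\sqrt{2n}}\ \Rightarrow\ A\delta_{-X}+B\delta_{X},
\]
where $X=\exc_{1/2}/2$, the variables $A,B$ are Bernoulli$(1/4)$, and $A,B,X$ are independent.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one; later applications such as \cite{cp,vatter} quote it. For Part (a), that proof conditions on the heights of a Dyck path at about $n^{0.1}$ places, estimates the conditional variance over five classes of pairs, and treats the ends of $[0,1]$ using the asymptotic mean number of fixed points from \cite{mp}. For Part (b), it uses moderate deviation estimates for the shape of the permutation, and resamples a window of a Dyck path with the number of peaks held fixed. None of these steps is needed here. They are replaced by a covariance inequality (Lemma \ref{variance}), a first moment count (Lemma \ref{mean}) and a bijection (Lemma \ref{split}), each valid for every $n$.

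Several ingredients come from earlier work. Elizalde \cite{elizalde} showed that $C_{n-1}$ elements of $\CS_n(\mathbf{123})$ have a fixed point $i\geq(n+1)/2$, and counted those with two fixed points by a fivefold sum. He also encoded the fixed points of $\mathbf{312}$-avoiding permutations (the inverses of the $\mathbf{231}$-avoiding ones) as excursions of a Dyck path, and observed that these excursions cannot overlap. That observation is used in \cite{part2} too. Splitting a $\mathbf{123}$-avoiding permutation at one entry into two pieces counted by ballot numbers is an idea from Miner and Pak \cite{mp}, and the count of the pieces goes back to Simion and Schmidt \cite{ss}. The underlying bijections with Dyck paths are those of Krattenthaler \cite{kratt} and Knuth \cite{knuth}. What we add is the description of the second fixed point in Lemma \ref{split} and the sign of the covariances in Lemma \ref{variance}.

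\subsection{Dyck paths and the invariance principle}

\begin{definition}
Let $\CP(N,k)$ be the set of sequences $\gamma(0),\dots,\gamma(N)$ of nonnegative integers with $\gamma(0)=k$, $\gamma(N)=0$ and steps $\pm1$. Put $b(N,k)=|\CP(N,k)|$, with $b(N,k)=0$ for $N<0$. A {\bf Dyck path} of length $2n$ is an element of $\dyck{2n}=\CP(2n,0)$.
\end{definition}

We also write paths as words in the letters $U$ (up-step) and $D$ (down-step). Let $\Gamma^n$ be uniform among the $C_n$ elements of $\dyck{2n}$, extend it by linear interpolation, and set $\exc^n_t=\Gamma^n(2nt)/\sqrt{2n}$. Brownian excursion enters only through Kaigh's invariance principle \cite{kaigh},
\begin{equation}\label{kaigh}
\exc^n\Rightarrow\exc\qquad\text{in } C([0,1],\R),
\end{equation}
and the fact that $\exc$ vanishes at $0$ and $1$ and is almost surely positive in between. We also need to know that a short stretch of a Dyck path resembles a sequence of fair coin tosses. This follows from the de Moivre--Laplace theorem, as we check in the appendix.

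\subsection*{Fixed points of \textbf{123}-avoiding permutations}
A permutation with a fixed point in the lower half of $[n]$ will be encoded by a Dyck path of length $2n-2$, whose height $h$ at the midpoint locates that fixed point. Walk away from the midpoint in both directions at once, counting down-steps. There is a second fixed point exactly when this count jumps over $h$. For fair coins the count reaches $h$ after about $h$ steps, and jumps over it with probability tending to $1/4$. This accounts for both the symmetry and the independence in Part (b). The details are in Sections \ref{sec:123bij} and \ref{sec:123}.

\subsection*{Fixed points of \textbf{231}-avoiding permutations}
Under the bijection $\gamma\mapsto\sigma_\gamma$ of Section \ref{sec:231bij}, a fixed point is an excursion of $\gamma$ that starts at some height $k$ and has length $2k+2$. Given the path up to a typical time at which its height is $k$, such an excursion starts there with probability about $k^{-3/2}/(4\sqrt\pi)$. Adding these probabilities gives a Riemann sum for the limit in Part (a). To state the outcome, put
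\[
\mu_n=\frac1{n^{1/4}}\sum_{i=1}^n\ind_{\{\sigma_{\Gamma^n}(i)=i\}}\,\delta_{i/n},\qquad
\mu(dt)=\kappa\,\exc_t^{-3/2}\,dt,\qquad \kappa=2^{-7/4}\pi^{-1/2}.
\]
In Section \ref{sec:231} we prove the following form of Part (a).

\begin{theorem}\label{joint}
The measure $\mu$ is almost surely finite, and $(\exc^n,\mu_n)\Rightarrow(\exc,\mu)$.
\end{theorem}

\begin{remark}
Weak convergence to a measure without atoms implies uniform convergence of distribution functions. So Theorem \ref{joint} also gives the process-level statement \cite[Theorem 1.7]{part2}.
\end{remark}

\section{\textbf{123}-avoiding permutations}\label{sec:123bij}

We recall the bijection of \cite[Section 4]{kratt}. An entry of $\beta\in\CS_m(\mathbf{123})$ is a \emph{right-to-left maximum} if it exceeds all later entries. Let these entries have positions $c_1<\dots<c_s=m$ and values $m=v_1>\dots>v_s$, put $v_{s+1}=0$, and form the word
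\begin{equation}\label{word}
U^{c_1}D^{v_1-v_2}\,U^{c_2-c_1}D^{v_2-v_3}\cdots U^{c_s-c_{s-1}}D^{v_s-v_{s+1}} .
\end{equation}
This is a Dyck path, because the $m-v_{r+1}$ values above $v_{r+1}$ all lie in the first $c_r$ positions. It determines $\beta$, because the entries that are not right-to-left maxima must decrease. Both sets have $C_m$ elements, so \eqref{word} is a bijection from $\CS_m(\mathbf{123})$ to $\dyck{2m}$.

For $0\le h\le m$, let $\CS_m^h$ be the set of $\beta\in\CS_m(\mathbf{123})$ whose $h$ largest values appear in decreasing order.

\begin{lemma}\label{half}
There is a bijection from $\CS_m^h$ to $\CP(2m-h,h)$ under which the positions of the $h$ largest values become the positions of the first $h$ down-steps.
\end{lemma}

\begin{proof}
The $r$th letter $D$ in \eqref{word} directly follows a $U$ if and only if the value $m+1-r$ is a right-to-left maximum. So $\beta\in\CS_m^h$ if and only if each of the first $h$ letters $D$ directly follows a $U$. In that case the $h$ largest values are in positions $c_1,\dots,c_h$, and the word begins
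\[
U^{c_1}D\,U^{c_2-c_1}D\cdots U^{c_h-c_{h-1}}D .
\]
Delete the $U$ in front of each of these $h$ letters $D$, and start the resulting path at height $h$. Its first $h$ down-steps are in positions $c_1,\dots,c_h$. It cannot be negative up to its $h$th down-step, and from then on it has the same heights as the old path. Hence it lies in $\CP(2m-h,h)$.

Conversely, a path in $\CP(2m-h,h)$ has at least $h$ down-steps. Inserting a $U$ in front of each of the first $h$ and starting from height $0$ gives a Dyck path of the required form.
\end{proof}

\section{Fixed points of \textbf{123}-avoiding permutations}\label{sec:123}

Let $\gamma\in\dyck{2n-2}$ and $h=\gamma(n-1)$. Reading $\gamma$ outward from its midpoint, to the right and to the left, gives two elements of $\CP(n-1,h)$, which we call its \emph{halves}. Let $d_k$ be the total number of down-steps among the first $k$ steps of the two halves, and let
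\[
T=\min\{k\ge0: d_k\ge h\}.
\]
The increments of $(d_k)$ are $0$, $1$ or $2$, and $d_T>h$ means that this sequence jumps over $h$. Let $\A_n$ be the set of $\rho\in\CS_n(\mathbf{123})$ with a fixed point in $[1,(n+1)/2]$. The next lemma, illustrated in Figure \ref{fig}, contains all the remaining combinatorics.

\begin{lemma}\label{split}
There is a bijection $\rho\mapsto\gamma$ from $\A_n$ to $\dyck{2n-2}$ with the following properties. The only fixed point of $\rho$ in $[1,(n+1)/2]$ is $i=(n+1-h)/2$. If $d_T=h$ then $\rho$ has no other fixed point, and if $d_T>h$ then it has exactly one other, namely $i+T$.
\end{lemma}

\begin{proof}
Fix $i\le(n+1)/2$, put $h=n+1-2i$ and $m=n-i$, and suppose that $\rho\in\CS_n(\mathbf{123})$ fixes $i$. The point $(i,i)$ divides the rest of the graph of $\rho$ into quadrants $NW$, $NE$, $SW$, $SE$. From $|NE|+|SE|=n-i$ and $|SW|+|SE|=i-1$ we get $|NE|=|SW|+h$. Since $\rho$ avoids $\mathbf{123}$, the quadrants $SW$ and $NE$ are not both occupied. So $SW$ is empty, and $NE$ consists of $h$ points, which must decrease. Thus every fixed point in $[1,(n+1)/2]$ is the smallest fixed point of $\rho$, and any other fixed point lies in $NE$.

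Let $\beta$ and $\beta'$ be the permutations of $[m]$ in the same relative order as
\[
\rho(i+1),\dots,\rho(n)\qquad\text{and}\qquad\rho^{-1}(i+1),\dots,\rho^{-1}(n).
\]
They record $SE\cup NE$ and $NW\cup NE$, and both belong to $\CS_m^h$.

Conversely, take any $\beta,\beta'\in\CS_m^h$, with their $h$ largest values in positions $c_1<\dots<c_h$ and $c'_1<\dots<c'_h$. Their other values are $1,\dots,i-1$. The only possible preimage consists of $(i,i)$, the points $(i+s,\beta(s))$ with $\beta(s)<i$, the points $(\beta'(s),i+s)$ with $\beta'(s)<i$, and
\begin{equation}\label{NE}
NE=\{(i+c_r,\ i+c'_{h+1-r}):1\le r\le h\}.
\end{equation}
These points form the graph of a permutation that gives back $\beta$ and $\beta'$. It avoids $\mathbf{123}$: an increasing subsequence through $(i,i)$ has at most one further point, and any other increasing subsequence misses $NW$ or $SE$, so it appears in $\beta$ or in $\beta'$. Hence $\rho\mapsto(\beta,\beta')$ is a bijection from $\{\rho\in\CS_n(\mathbf{123}):\rho(i)=i\}$ to $\CS_m^h\times\CS_m^h$.

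Since $2m-h=n-1$, Lemma \ref{half} turns $\beta$ and $\beta'$ into the right and left halves of a path $\gamma\in\dyck{2n-2}$ with $\gamma(n-1)=h$. As $i$ varies, $h$ runs through all possible midpoint heights, so $\rho\mapsto\gamma$ is a bijection on $\A_n$.

By \eqref{NE}, $i+k$ is a second fixed point if and only if $c_r=k=c'_{h+1-r}$ for some $r\in[h]$. This says that the $k$th steps of both halves are down-steps and that $d_k=h+1$. Equivalently $d_{k-1}<h<d_k$, that is, $k=T$ and $d_T>h$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.48]
\draw (.5,.5) rectangle (7.5,7.5);
\draw[gray] (3,.5)--(3,7.5) (.5,3)--(7.5,3);
\draw[dotted] (.5,.5)--(7.5,7.5);
\foreach \x/\y in {1/6,2/7,3/3,4/2,5/5,6/4,7/1} \fill (\x,\y) circle (6pt);
\begin{scope}[shift={(10,2.5)}]
\draw[help lines] (0,0) grid (12,3);
\draw[thick] (0,0)--(2,2)--(4,0)--(7,3)--(10,0)--(11,1)--(12,0);
\draw[line width=2.5pt] (4,0)--(5,1) (7,3)--(8,2);
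\fill (6,2) circle (5pt);
\node[below] at (6,0) {$n-1$};
\end{scope}
\end{tikzpicture}
\caption{For $\rho=6732541$ we have $i=3$, $h=2$, $\beta=2431$ and $\beta'=4312$. The halves are $UDDDUD$ and $DDUUDD$. At the bold steps the count jumps from $d_1=1$ to $d_2=3$, so $i+2=5$ is also fixed.}
\label{fig}
\end{figure}

We write $h\asymp\sqrt n$ when $h/\sqrt n$ stays in a compact subset of $(0,\infty)$.

\begin{lemma}\label{jump}
Let $n\to\infty$ with $h\asymp\sqrt n$ and $h\equiv n-1 \pmod 2$, and let the two halves be independent and uniform in $\CP(n-1,h)$. Then $T/h\to1$ in probability and $\P(d_T>h)\to1/4$.
\end{lemma}

\begin{proof}
First replace the halves by two independent infinite sequences of fair coin tosses. Then $(d_k)$ has independent increments, equal to $0,1,2$ with probabilities $\frac14,\frac12,\frac14$, and $T/h\to1$ by the law of large numbers. Let $q_h$ be the probability that $(d_k)$ jumps over $h$. This happens exactly when the sequence visits $h-1$ and its next nonzero increment is $2$. Therefore $q_h=(1-q_{h-1})/3$, and so $q_h\to1/4$.

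By Corollary \ref{coins}, the halves can be coupled with the coins so that their first $2h$ steps agree with probability $1-o(1)$. For the coins $\P(T\le2h)\to1$, so both conclusions carry over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} Part (b)]
Let $\nu_n$ be the measure in the theorem with $n/2$ replaced by $(n+1)/2$. This shift does not affect the limit. The event $E_n=\{\rho_n\in\A_n\}$ has probability $C_{n-1}/C_n\to1/4$, and on it Lemma \ref{split} gives
\[
\nu_n=\delta_{-(h/2)/\sqrt{2n}}+\ind_{\{d_T>h\}}\,\delta_{(T-h/2)/\sqrt{2n}} .
\]
Condition on $E_n$. Then $\gamma$ is uniform in $\dyck{2n-2}$, so $h/\sqrt{2n}\Rightarrow 2X$ by \eqref{kaigh}, and $0<X<\infty$ almost surely. Given $h$, the halves are independent and uniform. Lemma \ref{jump} holds along arbitrary sequences, hence uniformly for $h/\sqrt n$ in compact subsets of $(0,\infty)$. It follows that
\begin{equation}\label{triple}
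\left(\frac h{\sqrt{2n}},\ \frac T{\sqrt{2n}},\ \ind_{\{d_T>h\}}\right)\Rightarrow(2X,2X,B)\qquad\text{given }E_n,
\end{equation}
with $B$ independent of $X$.

Let $E_n^*$ be the event that $\rho_n$ has a fixed point in $[(n+1)/2,n]$. On $E_n$ it coincides with $\{d_T>h\}$ unless $h=0$, which has probability $o(1)$. So by \eqref{triple} the events $E_n\cap E_n^*$ and $E_n\setminus E_n^*$ have probabilities tending to $1/16$ and $3/16$, and conditionally on them $\nu_n$ converges in distribution to $\delta_{-X}+\delta_X$ and $\delta_{-X}$ respectively.

The involution taking $\rho$ to $j\mapsto n+1-\rho(n+1-j)$ preserves $\CS_n(\mathbf{123})$, exchanges $E_n$ and $E_n^*$, and reflects $\nu_n$ about $0$. Hence $\P(E_n^*\setminus E_n)\to3/16$, and conditionally on this event $\nu_n\Rightarrow\delta_X$. On the remaining event, whose probability tends to $9/16$, we have $\nu_n=0$. The mixture of these four limits is the law of $A\delta_{-X}+B\delta_X$.
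\end{proof}

\section{Dyck paths and \textbf{231}-avoiding permutations}\label{sec:231bij}

An \emph{excursion} of $\gamma\in\dyck{2n}$ is an interval $[x,x+2l]$, $l\geq1$, with integer endpoints, such that $\gamma(x+2l)=\gamma(x)$ and $\gamma>\gamma(x)$ in its interior. Each up-step begins exactly one excursion. Number the up-steps $1,\dots,n$ from left to right, and do the same for the down-steps. Set $\sigma_\gamma(i)=j$ if the excursion that begins with up-step $i$ ends with down-step $j$. This is the classical encoding by pushes and pops of a stack \cite[Section 2.2.1]{knuth}, and it is the map used in \cite{part1,part2}.

Call an excursion $[x,x+2l]$ \emph{fixed} if $l=\gamma(x)+1$, and put $i_x=(x+\gamma(x))/2+1$. The following facts are known (compare \cite{elizalde,part2}), and we include their proofs.

\begin{lemma}\label{stack}
The map $\gamma\mapsto\sigma_\gamma$ is a bijection from $\dyck{2n}$ to $\CS_n(\mathbf{231})$. The map $x\mapsto i_x$ is a bijection from the starting times of fixed excursions to the fixed points of $\sigma_\gamma$. No fixed excursion starts in the interior of another.
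\end{lemma}

\begin{proof}
Write $\gamma=U\gamma_1D\gamma_2$, where $\gamma_1,\gamma_2$ are Dyck paths and $U\gamma_1D$ has length $2l$. Then $\sigma_\gamma$ consists of the entry $l$, followed by $\sigma_{\gamma_1}$, followed by $l+\sigma_{\gamma_2}$. A permutation with first entry $l$ avoids $\mathbf{231}$ if and only if the entries below $l$ precede those above $l$ and both groups avoid $\mathbf{231}$. The first claim follows by induction.

Before time $x$ the path makes $(x+\gamma(x))/2$ up-steps and $(x-\gamma(x))/2$ down-steps. So an excursion $[x,x+2l]$ begins with up-step $i_x$ and ends with down-step $(x-\gamma(x))/2+l$. These numbers agree if and only if $l=\gamma(x)+1$.

Finally, an excursion that starts in the interior of another starts higher and is shorter, so the two cannot both be fixed.
\end{proof}

\section{Fixed points of \textbf{231}-avoiding permutations}\label{sec:231}

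For $0\le x<2n$, let $\xi_x$ be the indicator that a fixed excursion of $\Gamma^n$ starts at time $x$. Let $\CF_x$ be the $\sigma$-field generated by $\Gamma^n(0),\dots,\Gamma^n(x)$, and write $k=\Gamma^n(x)$ and $N=2n-x$. Given $\CF_x$, the rest of the path is uniform in $\CP(N,k)$. An excursion of length $2k+2$ can be formed in $C_k$ ways, so
\begin{equation}\label{px}
p_x:=\E[\xi_x\mid\CF_x]=C_k\,\frac{b(N-2k-2,k)}{b(N,k)} .
\end{equation}
We use two lemmas, which are proved after the theorem.

\begin{lemma}\label{mean}
Let $\theta_h$ be the number of fixed excursions of $\Gamma^n$ of length $2h$. There is a constant $K$ such that for all $n,h\ge1$,
\[
\E\theta_h\le K h^{-1/2}e^{-h^2/(n+1)} .
\]
In particular $\sum_{h\le H}\E\theta_h\le2K\sqrt H$ for all $H>0$, and $\sum_x\E\xi_x=\sum_h\E\theta_h=O(n^{1/4})$.
\end{lemma}

\begin{lemma}\label{variance}
If $w_x\in[0,1]$ is $\CF_x$-measurable for each $x$, then
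\[
\E\Big[\Big(\sum_x w_x(\xi_x-p_x)\Big)^2\Big]\le\sum_x\E\xi_x .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{joint}]
By \eqref{kaigh} and Skorokhod's representation theorem we may assume that $\exc^n\to\exc$ uniformly, almost surely. Fix a continuous $f:\R\to[0,1]$ and $\epsilon>0$. The cutoff $\chi_\epsilon(y)=\min\{1,(y/\epsilon-1)^+\}$ vanishes on $[0,\epsilon]$ and equals $1$ on $[2\epsilon,\infty)$. Put
\[
w_x=f(i_x/n)\,\chi_\epsilon(\exc^n_{x/2n}),\qquad
Z_{n,\epsilon}=n^{-1/4}\sum_xw_x\xi_x,\qquad
Z_\epsilon=\int_0^1f(t)\chi_\epsilon(\exc_t)\,\mu(dt).
\]

Consider an outcome for which $\exc^n\to\exc$. Since $\exc$ is continuous and $\exc_1=0$, there is a $\delta>0$ such that, for large $n$, every $x$ with $w_x>0$ satisfies $\delta n\le N\le 2n$ and $\delta\sqrt n\le k\le\sqrt n/\delta$. By \eqref{px} and Lemma \ref{ratio}, uniformly over these $x$,
\[
n^{-1/4}p_x\ \sim\ n^{-1/4}\,\frac{C_k}{4^{k+1}}\ \sim\ \frac{n^{-1/4}}{4\sqrt\pi\,k^{3/2}}\ =\ \frac{\kappa}{2n}\,\big(\exc^n_{x/2n}\big)^{-3/2}.
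\]
The function $\chi_\epsilon(y)y^{-3/2}$, taken to be $0$ at $y=0$, is bounded and continuous, and $i_x/n-x/2n\to0$ uniformly in $x$. By convergence of Riemann sums, $n^{-1/4}\sum_xw_xp_x\to Z_\epsilon$ almost surely. By Lemmas \ref{mean} and \ref{variance}, the difference between this sum and $Z_{n,\epsilon}$ has second moment $O(n^{-1/4})$. Hence
\begin{equation}\label{cut}
Z_{n,\epsilon}\to Z_\epsilon\quad\text{in probability.}
\end{equation}

It remains to remove the cutoff. By \eqref{cut}, Fatou's lemma and Lemma \ref{mean}, $\E Z_\epsilon$ is bounded uniformly in $\epsilon$. As $\epsilon\downarrow0$, $Z_\epsilon$ increases to $\int f\,d\mu$, which therefore has finite mean. Taking $f=1$ shows that $\mu$ is almost surely finite. The cutoff only affects fixed excursions that start below height $2\epsilon\sqrt{2n}$, so Lemma \ref{mean} also gives
\[
\limsup_{n\to\infty}\E\Big|\int f\,d\mu_n-Z_{n,\epsilon}\Big|
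\le\limsup_{n\to\infty}\ n^{-1/4}\sum_{h\le2\epsilon\sqrt{2n}+1}\E\theta_h\le4K\sqrt\epsilon .
\]
Letting $n\to\infty$ and then $\epsilon\downarrow0$, we conclude that $\int f\,d\mu_n\to\int f\,d\mu$ in probability. Countably many such $f$ generate the weak topology on finite measures on $[0,1]$. Thus $(\exc^n,\mu_n)\to(\exc,\mu)$ in probability.
\end{proof}

By Lemma \ref{stack}, $\sigma_{\Gamma^n}$ is uniform in $\CS_n(\mathbf{231})$, so Theorem \ref{main} Part (a) follows.

\subsection{Proof of Lemma \ref{mean}}
A fixed excursion of length $2h$ starts and ends at height $h-1$. Choosing the excursion and the parts of the path before and after it gives
\[
C_n\,\E\theta_h=C_{h-1}\sum_xb(x,h-1)\,b(2n-2h-x,h-1)=C_{h-1}\,b(2n-2h+1,2h-1).
\]
For the second equality, cut a path from height $2h-1$ to $0$ at its first step from $h$ to $h-1$, and lower the first piece by $h$. Put $m=n+1-h$. The right side vanishes unless $h\le m$, so we may assume this, and then $m\ge(n+1)/2$. By the ballot formula \eqref{ballot},
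\[
b(2m-1,2h-1)=\frac hm\binom{2m}{m-h}=\frac hm\binom{2m}{m}\prod_{r=1}^h\Big(1-\frac{2r-1}{m+r}\Big)\le2h\,C_m\,e^{-h^2/(n+1)},
\]
where we used $m+r\le n+1$. Since $(h-1)+m=n$ and $m\geq n/2$, the asymptotics of the Catalan numbers give $C_{h-1}C_m/C_n=O(h^{-3/2})$. This proves the bound on $\E\theta_h$. The two sums are bounded by the corresponding integrals. \qed

\subsection{Proof of Lemma \ref{variance}}
Put $Y_x=w_x(\xi_x-p_x)$. Then $\E[Y_x\mid\CF_x]=0$ and $\E Y_x^2\le\E[p_x(1-p_x)]\le\E\xi_x$. So it is enough to show that $\E[Y_xY_y]\le0$ for $x<y$.

Let $G=\{x+2\Gamma^n(x)+2\le y\}\in\CF_x$. On $G$ the value of $\xi_x$ is decided by time $y$, so
\[
Y_x-w_x\xi_x\ind_{G^c}=w_x\xi_x\ind_G-w_xp_x
\]
is $\CF_y$-measurable, and is therefore orthogonal to $Y_y$. On $G^c$, a fixed excursion starting at $x$ contains $y$ in its interior, so $\xi_x\xi_y=0$ by Lemma \ref{stack}. Thus
\[
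\E[Y_xY_y]=\E\big[w_x\xi_x\ind_{G^c}\,w_y(\xi_y-p_y)\big]=-\E\big[w_xw_y\,\xi_x\,p_y\ind_{G^c}\big]\le0,
\]
as required. \qed

\section{Appendix: Ballot numbers}\label{appendix}

We record the standard comparison between a conditioned walk and a free one. For $0\le k\le N$ with $k\equiv N\pmod2$, the reflection principle gives the ballot formula
\begin{equation}\label{ballot}
b(N,k)=\binom{N}{(N-k)/2}-\binom{N}{(N-k)/2-1}=\frac{k+1}{N+1}\binom{N+1}{(N-k)/2}.
\end{equation}
The two statements below concern arbitrary sequences of parameters. They therefore hold uniformly over any range in which their hypotheses hold uniformly.

\begin{lemma}\label{ratio}
Let $N\to\infty$ with $k\asymp\sqrt N$, $k'-k=o(\sqrt N)$ and $0\le r=o(N)$, where $k\equiv N$ and $k'\equiv N-r\pmod2$. Then $b(N-r,k')/b(N,k)\sim2^{-r}$.
\end{lemma}

\begin{proof}
The de Moivre--Laplace theorem states that $\binom{M}{(M-j)/2}\sim2^M\sqrt{2/(\pi M)}\,e^{-j^2/2M}$ when $j=O(\sqrt M)$ and $j\equiv M\pmod 2$. With \eqref{ballot} it gives
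\[
b(N,k)\sim\frac{2^N}{N}\,g\Big(\frac k{\sqrt N}\Big),\qquad g(y)=\sqrt{8/\pi}\;y\,e^{-y^2/2},
\]
and likewise for $b(N-r,k')$. The lemma follows because $N-r\sim N$, the difference $k'/\sqrt{N-r}-k/\sqrt N$ tends to $0$, and $g$ is continuous and positive on $(0,\infty)$.
\end{proof}

\begin{corollary}\label{coins}
Let $N\to\infty$ with $h\asymp\sqrt N$ and $h\equiv N\pmod2$. The total variation distance between the first $2h$ steps of a uniform element of $\CP(N,h)$ and $2h$ independent fair $\pm1$ steps tends to $0$.
\end{corollary}

\begin{proof}
Call a sequence of $2h$ steps typical if its partial sums are at most $h^{2/3}$ in absolute value. By Kolmogorov's inequality, fair steps are typical with probability at least $1-2h^{-1/3}$. Started from height $h$, a typical sequence stays nonnegative and ends at some height $k'=h+o(\sqrt N)$. By Lemma \ref{ratio}, the random path begins with this sequence with probability
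\[
\frac{b(N-2h,k')}{b(N,h)}=(1+o(1))\,2^{-2h},
\]
uniformly over typical sequences. Summing over them proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cp}
A.~Chelikavada and H.~Panzo.
Limit theorems for fixed point biased permutations avoiding a pattern of length three.
\emph{Discrete Math. Theor. Comput. Sci.}, 28(2), \#8, 2026.

\bibitem{elizalde}
S.~Elizalde.
Multiple pattern avoidance with respect to fixed points and excedances.
\emph{Electron. J. Combin.}, 11, \#R51, 2004.

\bibitem{part1}
C.~Hoffman, D.~Rizzolo, and E.~Slivken.
Pattern-avoiding permutations and Brownian excursion, Part I: Shapes and fluctuations.
\emph{Random Structures Algorithms}, 50:394--419, 2017.

\bibitem{part2}
C.~Hoffman, D.~Rizzolo, and E.~Slivken.
Pattern-avoiding permutations and Brownian excursion, Part II: Fixed points.
\emph{Probab. Theory Related Fields}, 169:377--424, 2017.
References in the text are to the version arXiv:1506.04174.

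\bibitem{janson}
S.~Janson.
Patterns in random permutations avoiding the pattern 132.
\emph{Combin. Probab. Comput.}, 26:24--51, 2017.

\bibitem{kaigh}
W.~D. Kaigh.
An invariance principle for random walk conditioned by a late return to zero.
\emph{Ann. Probab.}, 4:115--121, 1976.

\bibitem{knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}.
Addison-Wesley, 1968.

\bibitem{kratt}
C.~Krattenthaler.
Permutations with restricted patterns and Dyck paths.
\emph{Adv. in Appl. Math.}, 27:510--530, 2001.

\bibitem{mp}
S.~Miner and I.~Pak.
The shape of random pattern-avoiding permutations.
\emph{Adv. in Appl. Math.}, 55:86--130, 2014.

\bibitem{ss}
R.~Simion and F.~W. Schmidt.
Restricted permutations.
\emph{European J. Combin.}, 6:383--406, 1985.

\bibitem{vatter}
V.~Vatter.
An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting.
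\emph{Discrete Math. Theor. Comput. Sci.}, 28(1), \#10, 2026.

\end{thebibliography}

\end{document}
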